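\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,bbm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{rmk}[prop]{Remark}

\def\Sym{\mathfrak S}
\def\H{\mathfrak H}
\def\N{\mathcal N}
\def\E{\mathcal E}
\def\D{\mathcal D}
\def\Lap{\mathcal L}
\def\Zd{\mathbb Z^d}
\def\lam{{\boldsymbol\lambda}}
\def\bchi{{\boldsymbol\chi}}
\def\supp{\operatorname{supp}}

\begin{document}
\title{Sharp Lifshitz asymptotics for the umpteen operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The umpteen operator of Feldheim and Sodin is essentially the adjacency operator of the fifteen puzzle on $\Zd$. We show that, for $d\ge2$, its integrated density of states at distance $\epsilon$ from the spectral edge equals $\exp\{-V\log V+V+O(V^{1-\delta})\}$, where $V$ is the volume of the Euclidean ball with principal Dirichlet eigenvalue $\epsilon$. This confirms the conjectured order of the Lifshitz tail, and identifies both the leading constant and the second term. The remainder is positive and, by a power of $V$, larger than the surface area of the ball. Asymptotics of the same precision follow for the return probability of the puzzle.

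The main step is a stability estimate of Faber--Krahn type, which bounds the number of boxes outside the longest row or column of a Young diagram by the excess volume available to the empty square.
\end{abstract}

\section{Introduction}

\paragraph{The operator} For $B\subset\Zd$, let $\Sym[B]$ be the group of permutations of $B$ moving finitely many points, and let $\H[B]=\ell_2(B\to\ell_2(\Sym[B]))$. Feldheim and Sodin \cite{FS} introduced the umpteen operator
\[ (H[B]\psi)(x)=\sum_{y\in B,\ y\sim x}(x\,y)\,\psi(y)~,\qquad \psi\in\H[B]~,\]
in which the transposition $(x\,y)$ acts by left multiplication. They showed that $H=H[\Zd]$ can be viewed as a random operator, with randomness supplied by the Plancherel measure. Its integrated density of states $\N$ is the distribution function of the spectral measure of $H$ at the vector $\delta_0\mathbbm 1$, where $\mathbbm 1$ is the identity permutation. This measure is symmetric, with support $[-2d,2d]$.

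\paragraph{The main result} The main theorem of \cite{FS} states that, for $d\ge2$ and $0<\epsilon\le1$,
\begin{equation}\label{eq:FS}
c\exp\left\{-C\epsilon^{-\frac d2}\log(\tfrac1\epsilon+2)\right\}\le\N(-2d+\epsilon)\le C\exp\left\{-c\epsilon^{-\frac d2}\right\}~,
\end{equation}
and it is conjectured there that the lower bound has the correct order. Here we compute the asymptotics.

Let $\omega_d$ be the volume of the unit ball in $\mathbb R^d$, and let $\mu_d$ be the lowest Dirichlet eigenvalue of $-\sum_i\partial_i^2$ in this ball. Set
\[ \Lambda(v)=\mu_d\,(\omega_d/v)^{2/d}~,\qquad V=V(\epsilon)=\omega_d\,(\mu_d/\epsilon)^{d/2}~.\]
Thus $\Lambda(v)$ is the principal eigenvalue of a ball of volume $v$, and $\Lambda(V)=\epsilon$. We write $v!=\Gamma(v+1)$. We also need the constant
\begin{equation}\label{eq:D}
D_d=\inf_\chi\Big\{(1+\chi(-e_1)-\chi(e_1))^2+\sum_{\{p,q\}\not\ni0}(\chi(p)-\chi(q))^2\Big\}\in(0,1)~,
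\end{equation}
where $\chi:\Zd\setminus\{0\}\to\mathbb R$ is finitely supported and the sum is over the edges avoiding the origin. This is the correlation factor in the diffusivity of a single tile; for example, $D_2=1/(\pi-1)$ (see \cite{Hough}).

\begin{thm}\label{thm} Let $d\ge2$. There exists $\delta>0$ such that, for every $\kappa>\frac{D_d}{4d}$ and all sufficiently small $\epsilon>0$,
\begin{equation}\label{eq:main}
\frac{\exp\{V^{1-\kappa}\}}{V!}\le\N(-2d+\epsilon)\le\frac{\exp\{V^{1-\delta}\}}{V!}~.
\end{equation}
In particular, $\log\N(-2d+\epsilon)=-V\log V+V+O(V^{1-\delta})$, and
\begin{equation}\label{eq:const}
\lim_{\epsilon\to+0}\frac{-\log\N(-2d+\epsilon)}{\epsilon^{-d/2}\log\frac1\epsilon}=\frac d2\,\omega_d\,\mu_d^{d/2}~.
\end{equation}
\end{thm}

\begin{rmk} One may always take $\kappa=\frac1{4d}$. Hence the remainder $\log(V!\,\N(-2d+\epsilon))$ is much larger than the surface term $V^{1-1/d}\log V$ which one might have expected.
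\end{rmk}

For Anderson-type operators, asymptotics with a sharp constant rest on the work of Donsker and Varadhan; see \cite{DV,PF,Szn,BK}. The picture behind Theorem~\ref{thm} is that of a vacancy confined to a bubble in which the state is symmetric under permutations. For a hole in a spin background, this picture appears in the work of Brinkman and Rice \cite{BR}.

The closest rigorous results of which we are aware concern the lampshuffler group $\Sym[\Zd]\rtimes\Zd$; the moves of the puzzle generate a subgroup of it. Erschler and Zheng \cite{EZ} found the order of the F{\o}lner function of this group, and Saloff-Coste and Zheng \cite{SZ} found that of its spectral profile; see further Correia and Dumoncel \cite{CD}. The spectral profile governs the spectral distribution \cite{BPS}, and for the lampshuffler group it leads to the order appearing on the left of (\ref{eq:FS}). The order of magnitude in (\ref{eq:const}) should therefore be regarded as within the reach of these works. Their methods, however, determine the logarithm of the tail only up to a constant factor. The new content of Theorem~\ref{thm} is the constant, the second term, and the two bounds on the remainder.

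Our proof of the upper bound has two stages. First, we cut the lattice into mesoscopic blocks and show that the Young diagrams attached to the blocks act as a random potential. A state of low energy is thus confined to a set $G$ of blocks whose diagrams are close to a row or a column. Second, we show that the diagram attached to the whole of $G$ differs from a row or a column by at most $C(|G|-V)_+$ boxes, up to a small error. Since this estimate is linear, the number of such diagrams cannot compensate for the cost of the excess volume. The lower bound comes from confining many tiles near the boundary of the ball, which the empty square seldom visits; the factor $\frac14$ in the exponent is the constant in Hardy's inequality.

Several tools are borrowed. The comparison with three-cycles follows the method of Diaconis and Saloff-Coste \cite{DSC}; comparison arguments have been applied to the mixing time of the puzzle by Morris and Raymer \cite{MR}, Chu and Hough \cite{CH}, and Hough \cite{Hough}. We also use IMS localisation \cite{CFKS} and the truncation method of Maz'ya \cite{Maz}.

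\paragraph{The fifteen puzzle} Place distinct tiles on all the sites of $\Zd$ but one, and at each step slide a uniformly chosen neighbouring tile into the empty site. The probability of being back in the initial position after $2n$ steps is $p_{2n}=\int(\lambda/2d)^{2n}d\N(\lambda)$. In \cite{FS}, $-\log p_{2n}$ is placed between constant multiples of $n^{\frac d{d+2}}$ and $n^{\frac d{d+2}}\log^{\frac2{d+2}}n$. Let
\[ I(n)=\min_{v>0}\left\{\log v!+\frac nd\Lambda(v)\right\}~.\]

\begin{thm}\label{thm:prob} Let $d\ge2$. There exists $\delta>0$ such that, for every $\kappa>\frac{D_d}{4d}$ and all sufficiently large $n$,
\[ n^{\frac d{d+2}(1-\kappa)}\le\log p_{2n}+I(n)\le n^{\frac d{d+2}(1-\delta)}~.\]
In particular,
\begin{equation}\label{eq:pconst}
-\log p_{2n}\sim I(n)\sim\frac{d+2}2\left(\frac{d\,\omega_d}{d+2}\right)^{\frac2{d+2}}\left(\frac{2\mu_d}{d^2}\right)^{\frac d{d+2}}n^{\frac d{d+2}}\log^{\frac2{d+2}}n~.
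\end{equation}
\end{thm}

\noindent In the plane, this reads $-\log p_{2n}\sim j_0\sqrt{\pi n\log n}$, where $j_0$ is the first positive zero of the Bessel function $J_0$.

\paragraph{Open questions} We have not determined the exact exponent of the remainder: our $\delta$ is small and is not computed. Is the lower bound in (\ref{eq:main}) sharp, that is, does $\log(V!\,\N(-2d+\epsilon))$ equal $V^{1-D_d/(4d)+o(1)}$? A proof along our lines would require, among other things, the optimal constant in Lemma~\ref{l:stab} below.

\section{Three-cycles and Young diagrams}

From now on $d\ge2$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $d$.

\subsection{Dirichlet forms and paths}

For $g:\Zd\to\ell_2(\Sym[\Zd])$ and $x\sim y$, let $\nabla_{xy}g=g(x)-(x\,y)g(y)$. For scalar functions, let $\nabla_{xy}f=f(x)-f(y)$ and $\Lap f(x)=\sum_{y\sim x}\nabla_{xy}f$. In both cases we put $\E(g)=\sum_{\{x,y\}}\|\nabla_{xy}g\|^2$, the sum being over the edges of $\Zd$. Elements of $\H[B]$ are extended by zero, so that $\E(\psi)=\langle(2d-H[B])\psi,\psi\rangle$. By the triangle inequality, $\E(\|\psi(\cdot)\|)\le\E(\psi)$. Expanding the squares gives the ground state representation
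\begin{equation}\label{eq:gs}
\E(\phi g)=\sum_x\phi(x)\Lap\phi(x)\|g(x)\|^2+\D_\phi(g)~,\qquad\D_\phi(g)=\sum_{\{x,y\}}\phi(x)\phi(y)\|\nabla_{xy}g\|^2~,
\end{equation}
valid for real $\phi\in\ell_2(\Zd)$ and bounded $g$ of either kind.

Set $\nu(\epsilon)=\N(-2d+\epsilon)$, and let $P_\epsilon$ be the spectral projection of $2d-H$ onto $[0,\epsilon]$. Multiplication by $(-1)^{x_1+\dots+x_d}$ conjugates $H$ to $-H$, and $H$ commutes with lattice shifts and with right multiplication by permutations. Therefore
\begin{equation}\label{eq:nu}
\nu(\epsilon)=\|P_\epsilon\,\delta_x\pi\|^2\qquad\text{for all }x\in\Zd~,\ \pi\in\Sym[\Zd]~.
\end{equation}

Let $N(y)=y+\{-2,\dots,2\}^d$, and let $|\nabla g|(y)$ be the sum of $\|\nabla_{pq}g\|$ over the edges $\{p,q\}\subset N(y)$. The next lemma is a version, for arbitrary paths, of the usual construction of three-cycles in the puzzle (cf.\ \cite[Lemma 3.4]{Hough}).

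\begin{lemma}\label{l:path} Let $y_0,\dots,y_n$ be a nearest-neighbour path, and let $\gamma$ be a three-cycle supported in $\{y_1,\dots,y_n\}\setminus\{y_0\}$. Then
\[ \|g(y_0)-\gamma g(y_0)\|\le C\sum_{i=0}^n|\nabla g|(y_i)~.\]
\end{lemma}

\begin{proof} By Wilson's theorem \cite{Wilson}, on a finite $2$-connected bipartite graph other than a cycle, the products $(p_0\,p_1)\cdots(p_{m-1}\,p_m)$ along closed walks from a vertex $y$ are exactly the even permutations fixing $y$. Apply this to $N(y)$, where walks of bounded length suffice. Telescoping along the walk, we obtain
\begin{equation}\label{eq:local}
\|g(y)-\pi g(y)\|\le C|\nabla g|(y)\qquad\text{for all even }\pi\in\Sym[N(y)\setminus\{y\}]~.
\end{equation}

Say that a site is near $y$ if it lies in $y+\{-1,0,1\}^d$. Let $\gamma_{-1}=\gamma$, $t_0=\mathbbm 1$, and $t_i=(y_i\,y_{i-1})$ for $i\ge1$. Define successively $\gamma_i=\pi_it_i\gamma_{i-1}t_i\pi_i^{-1}$. Here $\pi_i$ is an even permutation of $N(y_i)\setminus\{y_i\}$ which brings near $y_i$ all the points of $N(y_i)$ in the support of $t_i\gamma_{i-1}t_i$. By induction, the support of $\gamma_i$ avoids $y_i$, and each of its points is either near $y_i$, or is a point of the support of $\gamma$ outside $N(y_0)\cup\dots\cup N(y_i)$. Consequently $\gamma_n$ is supported in $N(y_n)\setminus\{y_n\}$.

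Let $\Theta_i=\|g(y_i)-\gamma_ig(y_i)\|$, with $y_{-1}=y_0$. By (\ref{eq:local}), $\Theta_n\le C|\nabla g|(y_n)$ and
\[ |\Theta_i-\Theta_{i-1}|\le2\|g(y_i)-\pi_it_ig(y_{i-1})\|\le C|\nabla g|(y_i)~.\]
Summing over $0\le i\le n$ bounds $\Theta_{-1}$, as required.
\end{proof}

Let $\ell(x,y)$ be the shortest path from $x$ to $y$ which adjusts the coordinates one after another. If $x,y$ are independent and uniform in a cube $T$ of $r^d$ sites, this path has at most $dr$ vertices, and passes through a given vertex with probability at most $dr^{1-d}$. Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:canon}
\mathbb E\Big(\sum_{z\in\ell(x,y)}F(z)\Big)^2\le d^2r^{2-d}\sum_{z\in T}F(z)^2~.
\end{equation}
The same holds for functions of the edges of $T$.

\subsection{The depth of a diagram}

For a finite set $A$, let $K_A$ be the central element of $\mathbb C[\Sym[A]]$ which acts in the irreducible representation $\lam$ as multiplication by $|A|-\max(\lam_1,\lam_1')$. Here $\lam_1$ and $\lam_1'$ are the lengths of the first row and of the first column. As in \cite{Hough}, we call this number the depth of $\lam$. The operators $K_A$ and $K_{A'}$ commute if $A,A'$ are nested or disjoint. We refer to \cite{Mac,OV} for the classical facts used below.

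\begin{lemma}\label{l:depth} Let $|A|\ge3$.
\begin{enumerate}
\item[(a)] If $\gamma$ is a uniformly random three-cycle in $\Sym[A]$, then for every $\xi\in\ell_2(\Sym[\Zd])$
\[ \langle K_A\xi,\xi\rangle\le\tfrac12|A|\,\mathbb E\|\xi-\gamma\xi\|^2+C\|\xi\|^2~.\]
\item[(b)] A transposition $(x\,y)$ commutes with $K_A$ unless exactly one of $x,y$ lies in $A$. In any case, it maps the eigenspace $\{K_A=k\}$ into the spectral subspace $\{|K_A-k|\le1\}$.
\end{enumerate}
\end{lemma}

\begin{proof} (a) Let $m=|A|$ and $r=\max(\lam_1,\lam_1')$. The sum of the squares of the Jucys--Murphy elements equals $\binom m2$ plus the sum of all three-cycles. It acts in $\lam$ as the sum of the squared contents of the boxes. Let $a_1,a_2,\dots$ be the list of the arm and leg lengths of the diagonal boxes. Then $a_i+\frac12\le r$ and $\sum_i(a_i+\frac12)=m$, so the sum of the squared contents is
\[ \sum_i(1^2+\dots+a_i^2)\le\frac13\sum_i(a_i+\tfrac12)^3\le\frac{r^2m}3~.\]
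There are $m(m-1)(m-2)/3$ three-cycles. Hence $\mathbb E\gamma$ acts in $\lam$ as a real scalar not exceeding $\frac{r^2}{(m-1)(m-2)}\le\frac{r+C}m$. Thus $K_A\le m(1-\mathbb E\gamma)+C$, which is (a).

(b) The first assertion is clear. If $x\in A$ and $y\notin A$, then $(x\,y)$ commutes with $K_{A\setminus\{x\}}$. By the branching rule, the only eigenvalues of $K_A-K_{A\setminus\{x\}}$ are $0$ and $1$. The second assertion follows.
\end{proof}

\begin{lemma}\label{l:count} Let $G$ be a disjoint union of $M$ sets $Q$ of cardinality $m$, and let $v=Mm$. Let $0\le J<m$ be an integer, $k\ge0$, and $0<\sigma\le1$. The joint spectral subspace $\{K_G\le k,\ K_Q\le J\text{ for all }Q\}$ of $\ell_2(\Sym[G])$ has dimension at most
\[ 2\left[(2M/\sigma)^k\,e^{\sigma v}\,v^{JM}\right]^2~.\]
\end{lemma}

\begin{proof} The dimension is at most $\sum\dim^2\lam$, where the sum is over the $\lam$ in which this subspace is non-zero. A representation of $\Sym_m$ of depth at most $J$ contains the trivial or the sign representation of $\Sym_{m-J}$. By Frobenius reciprocity and Pieri's rule, each of our diagrams is therefore built from $M$ horizontal or vertical strips, the horizontal ones first, followed by $JM$ single boxes. Consequently, at most $JM$ of its boxes lie outside the union of the first $M$ rows and the first $M$ columns. Call these boxes exceptional.

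We count the standard tableaux of all such shapes with $\lam_1\ge v-k$. The set of entries outside the first row can be chosen in at most $\sum_{i\le k}\binom vi\le\sigma^{-k}(1+\sigma)^v$ ways. For each of these entries, record its row if this is at most $M$; failing that, its column if this is at most $M$; failing that, the fact that it is exceptional. This gives $2M$ options. Finally, record the rows of the exceptional entries. These data determine the tableau, so $\sum\dim\lam\le(2M/\sigma)^ke^{\sigma v}v^{JM}$ for these shapes. The shapes with $\lam_1'\ge v-k$ obey the same bound by transposition.
\end{proof}

\section{Proof of the main result}

\subsection{From the density of states to the return probability}

We begin with the implication between the two theorems. The remaining subsections are devoted to Theorem~\ref{thm}.

\begin{proof}[Proof of Theorem~\ref{thm:prob}] The minimiser $v$ in the definition of $I(n)$ satisfies $v\log v\sim\frac{2n}{d^2}\Lambda(v)$. Hence $v\asymp(n/\log n)^{\frac d{d+2}}$ and $I(n)\sim\frac{d+2}2v\log v$, which gives the second relation in (\ref{eq:pconst}).

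\medskip\noindent{\em Upper bound}: by symmetry,
\[ p_{2n}=2\int_{[0,2d]}\Big(1-\frac t{2d}\Big)^{2n}d\nu(t)\le\frac{2n}d\int_0^\infty e^{-nt/d}\nu(t)\,dt~.\]
Let $w=n^{\frac d{d+2}}$, and suppose that (\ref{eq:main}) holds for $\epsilon\le\epsilon_0$. For $\Lambda(w)\le t\le\epsilon_0$ the last integrand is at most $\exp\{-I(n)+w^{1-\delta}\}$. The same is true for $t<\Lambda(w)$, since $\nu$ is monotone and $\log w!\ge I(n)$ for large $n$. The range $t>\epsilon_0$ contributes at most $2e^{-n\epsilon_0/d}$. This proves the bound, with a smaller $\delta$.

\medskip\noindent{\em Lower bound}: take $\epsilon=\Lambda(v)$ and $\frac{D_d}{4d}<\kappa'<\min(\kappa,\frac1d)$. Then
\[ \log p_{2n}\ge2n\log\Big(1-\frac\epsilon{2d}\Big)+\log\nu(\epsilon)\ge-I(n)+v^{1-\kappa'}-Cn\epsilon^2~.\]
Both $n\epsilon^2\le Cv^{1-2/d}\log v$ and $w^{1-\kappa}$ are $o(v^{1-\kappa'})$.
\end{proof}

\subsection{The upper bound}

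Let $\delta>0$ be small, and put
\[ \sigma=V^{-\delta}~,\qquad L=\lceil\sigma^3\epsilon^{-1/2}\rceil~,\qquad j=\lceil\sigma^2L^d\rceil~.\]
If $\delta\le\delta_0(d)$ and $\epsilon\le\epsilon_0(d,\delta)$, then $\sigma$ is as small as we wish, and
\begin{equation}\label{eq:par}
\epsilon\le\sigma^3~,\qquad L^{d+2}\epsilon\ge1~,\qquad j^{-2}\le\sigma\epsilon~,\qquad\sigma^{-3d}\le\sigma V~.
\end{equation}
Indeed, for $\delta=0$ each of these inequalities holds with a power of $\epsilon$ to spare (the third one since $d\ge2$). We work in this regime until the end of Section~\ref{s:prop}. It is important that {\em the constants $C,c,C_1,\dots$ do not depend on $\delta$}.

Partition $\Zd$ into cubes $Q$ of $L^d$ sites, called blocks. For a finite union of blocks $G$, let
\[ \zeta_G=\sigma+\left(|G|/V-1\right)_+~.\]
Let $\Pi_G$ be the orthogonal projection onto the joint spectral subspace
\[ \left\{K_G\le C_1\zeta_GV~,\quad K_Q\le2j\ \text{ for all blocks }Q\subset G\right\}~.\]

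\begin{prop}\label{prop} The following holds if $C_1=C_1(d)$ is large enough. Let $B$ be a finite union of blocks, and let $0\ne\psi\in\H[B]$ satisfy $\E(\psi)\le(1+\sigma)\epsilon\|\psi\|^2$. Then $\Pi_G\psi\ne0$ for some union of blocks $G\subset B$ with $(1-C\sigma)V\le|G|\le2V$.
\end{prop}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm}] We first pass to finite volume. Let $n_0=\lceil V^7\rceil$, and consider the polynomial
\[ q(t)=\mathbb P\left\{\operatorname{Bin}\Big(n_0,\frac t{4d}\Big)\le\frac{n_0(1+\sigma/2)\epsilon}{4d}\right\}~,\qquad0\le t\le4d~,\]
of degree at most $n_0$. Since $\sigma\epsilon\ge cV^{-2}$, Hoeffding's inequality gives $q\ge\frac12$ on $[0,\epsilon]$ and $q\le e^{-V^2}$ on $[(1+\sigma)\epsilon,4d]$. Choose a union of blocks $B\supset[-n_0,n_0]^d\cap\Zd$ with $|B|\le V^C$. The operators $q(2d-H)$ and $q(2d-H[B])$ have the same diagonal entry at $\delta_0\mathbbm 1$, and the latter has this entry at each of the $|B|!$ vectors $\delta_0\pi$. Hence
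\begin{equation}\label{eq:finvol}
\nu(\epsilon)\le\frac{2\dim W}{|B|!}+2e^{-V^2}~,
\end{equation}
where $W$ is the spectral subspace of $2d-H[B]$ corresponding to $[0,(1+\sigma)\epsilon]$.

By Proposition~\ref{prop}, the map $\psi\mapsto(\Pi_G\psi)_G$ is injective on $W$. Fix one of the sets $G$ and let $v=|G|$. It consists of $M=v/L^d\le C\sigma^{-3d}$ blocks, so that $2M/\sigma\le\sigma^{-3d-2}$ and $jM\le2\sigma^2v$. As a representation of $\Sym[G]$, the space $\H[B]$ is the sum of $|B|\cdot|B|!/v!$ copies of the regular one. Lemma~\ref{l:count} thus yields
\[ \frac{\dim\Pi_G\H[B]}{|B|!}\le\frac1{v!}\exp\left\{\big((6d+4)C_1\delta\,\zeta_G+C\sigma\big)V\log V\right\}~.\]
Since $v\ge(1-C\sigma)V$, the convexity of $\log v!$ gives
\[ \log v!\ge\log V!+(\zeta_G-C\sigma)V\log V~.\]
Now fix $\delta\le\delta_0$ with $(6d+4)C_1\delta\le1$. Then each $G$ contributes at most $e^{C\sigma V\log V}/V!$ to $\dim W/|B|!$. By (\ref{eq:par}), the number of sets $G$ is at most $(|B|+1)^{C\sigma^{-3d}}\le e^{C\sigma V\log V}$. Returning to (\ref{eq:finvol}), we obtain
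\[ \nu(\epsilon)\le\exp\{CV^{1-\delta}\log V\}/V!~,\]
which implies the upper bound with $\delta/2$ in place of $\delta$.
\end{proof}

\subsection{Some properties of states of low energy}\label{s:prop}

For a finite set $G\subset\Zd$, define the potential $U_G=\sigma^{-3}\epsilon\,\mathbbm 1_{\Zd\setminus G}$ and the form
\[ \E_G(\psi)=\E(\psi)+\sum_xU_G(x)\|\psi(x)\|^2~.\]
Three lemmata go into Proposition~\ref{prop}. The first produces the set $G$, the second is a Faber--Krahn inequality for $\E_G$, and the third is the stability estimate.

\begin{lemma}\label{l:loc} Let $B$ and $\psi$ be as in Proposition~\ref{prop}. There exist a union of blocks $G\subset B$ and a function $A_G$ of the commuting operators $(K_Q)_{Q\subset B}$ such that $\psi'=A_G\psi$ is non-zero, takes values in $\{K_Q\le2j\text{ for all }Q\subset G\}$, and satisfies
\begin{equation}\label{eq:low}
\E_G(\psi')\le(1+C_2\sigma)\epsilon\|\psi'\|^2~.
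\end{equation}
\end{lemma}

\begin{lemma}\label{l:FK} Let $V/2\le v\le2V$, and let $G\subset\Zd$ be any set with $|G|\le v$. Then $\E_G(f)\ge(1-C\sigma)\Lambda(v)\|f\|^2$ for all $f\in\ell_2(\Zd)$.
\end{lemma}

\begin{lemma}\label{l:stab} Let $|G|\le2V$, and let $\psi'\ne0$ be finitely supported and satisfy (\ref{eq:low}). Then $|G|\ge(1-C\sigma)V$, and there is a site $x_0$ with $\psi'(x_0)\ne0$ and
\[ \langle K_G\psi'(x_0),\psi'(x_0)\rangle\le C_3\zeta_GV\|\psi'(x_0)\|^2~.\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop}] Let $C_1=\max(C_3,4)$, and take $G$ and $\psi'$ from Lemma~\ref{l:loc}. If $|G|\le2V$, let $G'=G$; then $\Pi_{G'}\psi'\neq0$ by Lemma~\ref{l:stab}. Otherwise, let $G'\subset G$ be a union of blocks with $\frac32V\le|G'|\le2V$; then the condition $K_{G'}\le C_1\zeta_{G'}V$ is vacuous, and $\Pi_{G'}\psi'=\psi'$. In both cases $\Pi_{G'}$ commutes with $A_G$, whence $\Pi_{G'}\psi\ne0$.
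\end{proof}

\paragraph{Proof of Lemma~\ref{l:loc}} Let $\vartheta$ equal $0$ on $[0,j]$, equal $\pi/2$ on $[2j,\infty)$, and be linear in between. For each union of blocks $G\subset B$, set
\[ A_G=\prod_{Q\subset G}\cos\vartheta(K_Q)\prod_{Q\subset B\setminus G}\sin\vartheta(K_Q)~,\qquad\text{so that}\quad\sum_GA_G^2=1~.\]
Let $P^a$, $a=(a_Q)$, be the joint eigenprojections of $(K_Q)$. For a transposition $t\in\Sym[B]$,
\[ t-\sum_GA_GtA_G=\sum_e\sum_a\Big[1-\prod_Q\cos\big(\vartheta(a_Q+e_Q)-\vartheta(a_Q)\big)\Big]P^{a+e}\,t\,P^a~.\]
By Lemma~\ref{l:depth}(b), at most nine shifts $e$ contribute, and each has at most two non-zero entries, equal to $\pm1$. The bracket is therefore at most $Cj^{-2}$. For fixed $e$, the terms of the inner sum act between mutually orthogonal subspaces, so the whole expression has norm at most $Cj^{-2}$. Using (\ref{eq:par}), we get
\[ \sum_G\E(A_G\psi)\le\E(\psi)+Cj^{-2}\|\psi\|^2\le(1+C\sigma)\epsilon\sum_G\|A_G\psi\|^2~.\]
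Choose $G$ for which $\psi'=A_G\psi\ne0$ and $\E(\psi')\le(1+C\sigma)\epsilon\|\psi'\|^2$. On the range of $A_G$ we have $K_Q\le2j$ for $Q\subset G$, and $K_Q\ge j$ for $Q\subset B\setminus G$.

It remains to bound the potential energy. Let $x$ be a uniform site and $(u\,w\,z)$ an independent uniform three-cycle in a block $Q$. The three-cycle moves $x$ with probability $3L^{-d}$. When it does not, apply Lemma~\ref{l:path} to the concatenation of $\ell(x,u)$, $\ell(u,w)$ and $\ell(w,z)$. The law of $(x,u,w,z)$ has bounded density with respect to the uniform law on $Q^4$, so (\ref{eq:canon}) and Lemma~\ref{l:depth}(a) give
\[ \sum_{x\in Q}\langle K_Q\psi'(x),\psi'(x)\rangle\le CL^{d+2}\sum_{y\in Q}|\nabla\psi'|(y)^2+C\sum_{x\in Q}\|\psi'(x)\|^2~.\]
Summing over $Q\subset B\setminus G$, we conclude that
\[ \sum_{x\notin G}\|\psi'(x)\|^2\le\frac{C(L^{d+2}\epsilon+1)}j\|\psi'\|^2\le\frac{CL^2\epsilon}{\sigma^2}\|\psi'\|^2\le C\sigma^4\|\psi'\|^2~,\]
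and (\ref{eq:low}) follows. \qed

\paragraph{Proof of Lemma~\ref{l:FK}} We use the classical Faber--Krahn inequality: if $F\in H^1(\mathbb R^d)$ vanishes outside a set of measure $v$, then $\int|\nabla F|^2\ge\Lambda(v)\int F^2$.

We may assume that $f\ge0$, $\|f\|^2=V$, and $\E_G(f)\le\Lambda(v)V\le2\epsilon V$. Let $\tilde f$ be the multilinear interpolation of $f$, and let $\bar f(x)=f(\lfloor x\rfloor)$. By convexity on each unit cube, $\int|\nabla\tilde f|^2\le\E(f)$. Also, $\int(\tilde f-\bar f)^2\le C\E(f)\le C\sigma^3V$. Since $\sum_{x\notin G}f(x)^2\le2\sigma^3V$, the integral of $\tilde f^2$ outside $G+[0,1)^d$ is at most $C\sigma^3V$. Hence $F=(\tilde f-\sigma)_+$ vanishes outside a set of measure $v+C\sigma V$, and
\[ \int(\tilde f-F)^2\le\sigma^2|G|+C\sigma^3V\le C\sigma^2V~.\]
Thus $\int F^2\ge(1-C\sigma)V$, and $\E(f)\ge\int|\nabla F|^2\ge\Lambda(v+C\sigma V)(1-C\sigma)V$. \qed

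\paragraph{Proof of Lemma~\ref{l:stab}} Write $\zeta=\zeta_G$ and $U=U_G$, and normalise $\|\psi'\|^2=V$.

\medskip\noindent{\em Step 1: the ground state.} Let $E$ be the bottom of the spectrum of $\Lap+U$ on $\ell_2(\Zd)$. Testing with $\|\psi'(\cdot)\|$ gives $E\le(1+C_2\sigma)\epsilon$. Comparing this with Lemma~\ref{l:FK} for $v=\max(|G|,V/2)$, we find that $|G|\ge(1-C\sigma)V$ and $E\ge(1-C\zeta)\epsilon$. Since $K_G\le2V$, in proving the remaining assertion we may assume that $\zeta$ is smaller than a constant of our choice.

The essential spectrum of $\Lap+U$ starts at $\sigma^{-3}\epsilon>E$. Hence $E$ has a positive eigenfunction $\phi$, which we normalise by $\|\phi\|^2=V$. As $U\le1$, the eigenvalue equation gives $\phi(y)\le(2d+1)\phi(x)$ for $x\sim y$. Write $\D=\D_\phi$ and $g=\psi'/\phi$. Then, by (\ref{eq:gs}),
\begin{equation}\label{eq:excess}
\sum_y\phi(y)^2|\nabla g|(y)^2\le C\D(g)=C\big(\E_G(\psi')-EV\big)\le C\zeta\epsilon V~.
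\end{equation}
Next, let $F$ be a bounded scalar function vanishing on a set $Z\subset G$. Then $\D(F)=\E_{G\setminus Z}(\phi F)-E\|\phi F\|^2$. Apply Lemma~\ref{l:FK} to $G\setminus Z$ with $v=\max(|G|-|Z|,V/2)$. Since $\Lambda(v)\ge\epsilon(1+\frac2d(1-v/V))$ and $1-v/V\ge|Z|/(4V)-\zeta$, we obtain
\begin{equation}\label{eq:cap}
\D(F)\ge\epsilon\Big(c\,\frac{|Z|}V-C\zeta\Big)\|\phi F\|^2~.
\end{equation}

\medskip\noindent{\em Step 2: a core.} We claim that there are a site $x_0$ and a set $S\subset G$ with $|S|\ge cV$ such that
\begin{equation}\label{eq:core}
\phi(y)\ge c\quad\text{and}\quad\sum_{z\in\ell(x_0,y)}|\nabla g|(z)\le C_4\sqrt\zeta\qquad\text{for all }y\in S~.
\end{equation}
Partition $\Zd$ into cubes $T$ of side $r=\lfloor\alpha\epsilon^{-1/2}\rfloor$, where $\alpha=\alpha(d)$ is small. Call $T$ good if
\[ \sum_{\{x,y\}\subset T}|\nabla_{xy}\phi|^2+\sum_TU\phi^2\le4\epsilon\sum_T\phi^2~.\]
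As $\E_G(\phi)\le2\epsilon V$, the good cubes carry at least half of $\|\phi\|^2$.

Let $T$ be good, let $b^2=r^{-d}\sum_T\phi^2$, and let $x,y$ be independent and uniform in $T$. By (\ref{eq:canon}), the oscillation of $\phi$ along $\ell(x,y)$ has second moment at most $4d^2\alpha^2b^2$. In particular $\operatorname{Var}\phi(x)\le2d^2\alpha^2b^2$, whereas $\mathbb E\phi(x)^2=b^2$. Moreover, $\mathbb P\{y\notin G,\ \phi(y)\ge b/2\}\le16\sigma^3$. Thus, for small $\alpha$, the event
\[ \mathcal A=\{y\in G~,\ \ \phi\ge b/2\text{ on }\ell(x,y)\}\]
has probability at least $\frac34$. It follows that $|T\cap G|\ge r^d/2$ for every good cube. Hence there are at most $4Vr^{-d}$ good cubes, and one of them has $b^2\ge\frac18$. In this cube, by (\ref{eq:canon}) and (\ref{eq:excess}),
\[ \mathbb E\,\mathbbm 1_{\mathcal A}\Big(\sum_{\ell(x,y)}|\nabla g|\Big)^2\le32\,\mathbb E\Big(\sum_{\ell(x,y)}\phi\,|\nabla g|\Big)^2\le Cr^{2-d}\zeta\epsilon V\le C\zeta~.\]
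So, with probability at least $\frac12$, the event $\mathcal A$ occurs and $\sum_{\ell(x,y)}|\nabla g|\le C_4\sqrt\zeta$. Fixing a suitable value $x=x_0$ proves the claim.

\medskip\noindent{\em Step 3: from the core to all of $G$.} Let $h(y)$ be the infimum of $\sum_i|\nabla g|(y_i)$ over the nearest-neighbour paths $(y_i)$ from $x_0$ to $y$, and let $\tilde h=(h-C_4\sqrt\zeta)_+$. These functions are bounded, since $g$ is finitely supported, and $\tilde h$ vanishes on $S$. As $|\nabla_{xy}h|\le|\nabla g|(x)+|\nabla g|(y)$, (\ref{eq:excess}) gives $\D(\tilde h)\le C\zeta\epsilon V$.

Apply (\ref{eq:cap}) with $F=\tilde h$ and $Z=S$. Since $\zeta$ is small, we get $\|\phi\tilde h\|^2\le C\zeta V$, and hence $\|\phi h\|^2\le C\zeta V$. Now $\big|\|g(y)\|-\|g(x_0)\|\big|\le h(y)$ and $\|\phi g\|^2=\|\phi\|^2=V$. Therefore $\big|\|g(x_0)\|-1\big|\le C\sqrt\zeta$, so
\begin{equation}\label{eq:norm}
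\tfrac12\le\|g(x_0)\|\le2~.
\end{equation}

We also need a bound on $h$ without the weight $\phi^2$. For $t=\frac12,\frac14,\dots$, let
\[ h_t=\min\big((\tilde h-t)_+,t\big)~,\qquad Z_t=\{y\in G\mid\tilde h(y)\ge2t\}~.\]
The function $F=1-h_t/t$ vanishes on $Z_t$ and equals $1$ on $S$, so $\|\phi F\|^2\ge cV$ by (\ref{eq:core}). Thus (\ref{eq:cap}) gives
\[ t^2|Z_t|\le C\epsilon^{-1}\D(h_t)+Ct^2\zeta V~.\]
Across any edge, the increments of the functions $h_t$ have the same sign, and their sum is at most the increment of $\tilde h$ in absolute value. Hence $\sum_t\D(h_t)\le\D(\tilde h)$, and $\sum_G\min(\tilde h,1)^2\le16\sum_tt^2|Z_t|\le C\zeta V$. Consequently,
\begin{equation}\label{eq:hardy}
\sum_{y\in G}\min(h(y),1)^2\le C\zeta V~.
\end{equation}

\medskip\noindent{\em Step 4: conclusion.} Let $\gamma\in\Sym[G]$ be a three-cycle fixing $x_0$. Apply Lemma~\ref{l:path} to a path going from $x_0$ to each point of $\supp\gamma$ and back, along nearly optimal routes. Together with (\ref{eq:norm}), this gives
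\[ \|g(x_0)-\gamma g(x_0)\|^2\le C\sum_{y\in\supp\gamma}\min(h(y),1)^2~.\]
A uniform three-cycle moves $x_0$ with probability at most $3/|G|\le C\zeta$. By (\ref{eq:hardy}), it follows that $\mathbb E\|g(x_0)-\gamma g(x_0)\|^2\le C\zeta$. Lemma~\ref{l:depth}(a) and (\ref{eq:norm}) now yield $\langle K_Gg(x_0),g(x_0)\rangle\le C\zeta V\|g(x_0)\|^2$. As $\psi'(x_0)=\phi(x_0)g(x_0)\neq0$, the proof is complete. \qed

\subsection{The lower bound}

Regard $\psi\in\H[\Zd]$ as a function on $\Zd\times\Sym[\Zd]$, and suppose that its support is finite and non-empty. By (\ref{eq:nu}), $\|P_\epsilon\psi\|^2\le\nu(\epsilon)\|\psi\|_1^2\le\nu(\epsilon)\,|\supp\psi|\,\|\psi\|^2$. On the other hand, $\|P_\epsilon\psi\|^2\ge\|\psi\|^2-\E(\psi)/\epsilon$. Hence
\begin{equation}\label{eq:test}
\nu(\epsilon)\ge\frac1{|\supp\psi|}\left(1-\frac{\E(\psi)}{\epsilon\|\psi\|^2}\right)~.
\end{equation}

\paragraph{The test function} Fix $\frac{D_d}{4d}<\kappa<\frac1d$. The quotient $\int\xi_1^2|\nabla f|^2d\xi\big/\int f^2d\xi$ comes arbitrarily close to $\frac14$ for real $f\in C_c^\infty(\{\xi\in\mathbb R^d\mid\xi_1>0\})$. To see this, take $f(\xi)=\xi_1^{-1/2}\eta(a^{-1}\log\xi_1)\prod_{i\ge2}\eta(\xi_i/a')$ with a bump function $\eta$, and let first $a'$ and then $a$ tend to infinity. We may therefore fix $f$, $\chi$ and $\theta'$ so that
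\[ \theta\overset{\text{def}}{=}D(\chi)\,\frac{\int\xi_1^2|\nabla f|^2}{\int f^2}<\theta'<d\kappa~,\]
where $D(\chi)$ is the expression in braces in (\ref{eq:D}). From now on, the constants may depend on these choices, and $o(1)$ refers to $\epsilon\to+0$.

By convexity, we may take $\chi$ odd in the first coordinate and even in the others. Let $\bchi=(\chi_1,\dots,\chi_d)$, where $\chi_l$ is obtained from $\chi$ by exchanging the coordinates $1$ and $l$. The cross terms cancel by parity, so for $\xi\in\mathbb R^d$
\begin{equation}\label{eq:cell}
\sum_{l=1}^d\langle\xi,e_l+\bchi(-e_l)-\bchi(e_l)\rangle^2+\sum_{\{p,q\}\not\ni0}\langle\xi,\bchi(p)-\bchi(q)\rangle^2=D(\chi)|\xi|^2~.
\end{equation}
Let $\rho\ge1$ be such that both $f$ and $\bchi$ are supported within distance $\rho$ of the origin.

Set $s=V^{-\kappa}$ and $m=\lfloor s^dV/\log V\rfloor$. Choose $\lfloor cs^{1-d}\rfloor$ points on the unit sphere at mutual distances at least $3\rho s$, and list each of them $m$ times, obtaining $z_1,\dots,z_k$. Then $k\asymp V^{1-\kappa}/\log V$. Define
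\[ \omega_dR^d=V+\theta'k~,\qquad\Omega=\{x\in\Zd\mid|x|<R\}~,\qquad v=|\Omega|~.\]
Since $\kappa<1/d$, we have $sR\to\infty$ and $R^{d-1}=o(k)$. In particular, $v=V+(\theta'+o(1))k$.

Let $\Phi$ be the positive Dirichlet ground state of the unit ball, with $\int\Phi^2=\omega_d$. Rellich's identity $\int_{|x|=1}|\nabla\Phi|^2=2\mu_d\int\Phi^2$ shows that $|\nabla\Phi|^2=2\mu_d/d$ on the sphere. Let $\phi(x)=\Phi(x/R)$ on $\Omega$, and $\phi=0$ elsewhere. The function $\Phi$ extends to a smooth radial solution of the eigenvalue equation, which is negative just outside the ball. Hence, by Taylor's formula,
\begin{equation}\label{eq:taylor}
\Lap\phi\le\mu_dR^{-2}\phi+CR^{-4}\quad\text{on }\Omega~.
\end{equation}

Let $O_i$ be a rotation taking $-z_i$ to $e_1$, and define
\[ f_i(u)=f\Big(\frac{O_i(u-Rz_i)}{sR}\Big)~,\qquad\hat f_i(x,u)=f_i(u)+\langle\nabla f_i(u),\bchi(x-u)\rangle~.\]
The supports of the $f_i$ lie in the ball of radius $R$, and those corresponding to distinct points of the sphere are at distance at least $sR$. At the point $u=Rz_i+sRO_i^{-1}\xi$ of $\supp f_i$ we have $\phi(u)^2=(1+o(1))\frac{2\mu_d}ds^2\xi_1^2$. Comparing sums over $\Zd$ with integrals, we get $\|f_i\|^2\asymp(sR)^d$ and, uniformly in $i$,
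\begin{equation}\label{eq:one}
D(\chi)\sum_u\phi(u)^2|\nabla f_i(u)|^2=(\theta+o(1))\frac{2\mu_d}{dR^2}\|f_i\|^2~.
\end{equation}

Think of $\pi\in\Sym[\Omega]$ as assigning positions to labels, with the label $0$ standing for the empty square. Mark $k$ other labels and call them $1,\dots,k$. Our test function is $\psi=\phi g$, where
\[ g(x)=\sum_{\pi\in\Sym[\Omega]:\ \pi(0)=x}F(\pi)\,\pi~,\qquad F(\pi)=\prod_{i=1}^k\hat f_i(\pi(0),\pi(i))~.\]

\paragraph{The energy} For $J\subset\{1,\dots,k\}$, let $Z_J$ be $(v-k-1)!$ times the sum of $\prod_{i\notin J}f_i(u_i)^2$ over all the choices of distinct sites $(u_i)_{i\notin J}$, and let $Z=Z_\varnothing$. When a marked label is added, at most $m=o((sR)^d)$ sites in the support of its function are already occupied. Thus $Z>0$, and, for $J$ of bounded size,
\begin{equation}\label{eq:Z}
Z_J\le(1+o(1))\,Z\prod_{i\in J}\|f_i\|^{-2}~.
\end{equation}
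Keeping only the configurations with no marked label within distance $\rho$ of the empty square, we get
\begin{equation}\label{eq:psinorm}
\|\psi\|^2\ge Z(\|\phi\|^2-Ck)=(1-o(1))ZV~.
\end{equation}

For an edge $\{x,y\}\subset\Omega$, we have $\|\nabla_{xy}g\|^2=\sum_{\pi(0)=x}(F(\pi)-F((x\,y)\pi))^2$. Split this sum according to the set $J$ of marked labels within distance $\rho+1$ of $x$; note that $|J|\le C$. A label $i\notin J$ contributes the same factor $f_i(\pi(i))$ to $F(\pi)$ and to $F((x\,y)\pi)$. In particular, the terms with $J=\varnothing$ vanish.

The terms with $J=\{i\}$ contribute to $\D_\phi(g)$ at most
\[ Z_{\{i\}}\sum_{\{x,y\}}\phi(x)\phi(y)\sum_{u\ne x}\Big(\hat f_i\big(y,(x\,y)u\big)-\hat f_i(x,u)\Big)^2~.\]
Orient each edge so that $x=y+e_l$. For $u\ne y$, the difference equals $\langle\nabla f_i(u),\bchi(y-u)-\bchi(x-u)\rangle$. For $u=y$, it equals $\langle\nabla f_i(u),e_l+\bchi(-e_l)-\bchi(e_l)\rangle+O((sR)^{-2})$. In the non-zero terms, $\phi(x)\phi(y)=(1+o(1))\phi(u)^2$. By (\ref{eq:cell}), (\ref{eq:one}) and (\ref{eq:Z}), this contribution is at most $(\theta+o(1))\frac{2\mu_d}{dR^2}Z$.

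If $|J|=p\ge2$, a term vanishes unless all the labels in $J$ share the same point $z_i$ and $x$ is within bounded distance of $\supp f_i$. In that case $\phi(x)\phi(y)\le Cs^2$, and the product of the factors indexed by $J$ changes by $O(1/(sR))$ under the move. There are at most $km^{p-1}$ such sets $J$. By (\ref{eq:Z}), their total contribution is at most
\[ Ckm^{p-1}\cdot(sR)^d\cdot s^2(sR)^{-2}\cdot Z(sR)^{-dp}\le\frac{CkZ}{R^2\log V}~.\]
Altogether, $\D_\phi(g)\le(\theta+o(1))\frac{2\mu_d}{dR^2}kZ$.

The same splitting shows that $\|g(x)\|^2\le C\sum_{p\le C}m^p(sR)^{-dp}Z\le CZ$. Substituting these estimates, (\ref{eq:taylor}) and (\ref{eq:psinorm}) into (\ref{eq:gs}), and using $R^{-2}=o(k/V)$, we arrive at
\[ \frac{\E(\psi)}{\|\psi\|^2}\le\frac{\mu_d}{R^2}\Big(1+\frac2d(\theta+o(1))\frac kV\Big)=\epsilon\Big(1-\frac2d(\theta'-\theta+o(1))\frac kV\Big)~.\]
Thus the last factor in (\ref{eq:test}) is at least $ck/V$.

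\paragraph{The support} If $F(\pi)\ne0$, then $\pi(i)\in\supp f_i$ for every marked label $i$. Hence $|\supp\psi|\le(v-k)!\,(Cs^dV)^k$, and
\[\begin{split}
\log|\supp\psi|&\le\log V!+(\theta'-1+o(1))k\log V+(1-d\kappa+o(1))k\log V\\
&=\log V!-(d\kappa-\theta'+o(1))k\log V~.
\end{split}\]
Since $\theta'<d\kappa$ and $k\log V\asymp V^{1-\kappa}$, (\ref{eq:test}) gives $\nu(\epsilon)\ge\exp\{cV^{1-\kappa}\}/V!$ for small $\epsilon$. As $\kappa$ may be taken arbitrarily close to $\frac{D_d}{4d}$, the lower bound in (\ref{eq:main}) follows. Stirling's formula gives the remaining assertions of Theorem~\ref{thm}. \qed

\end{document}
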